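# Familywise Error Control of Hochberg's Procedure with an Unknown Correlation Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper studies Hochberg's step-up procedure for two-sided normal tests, treating the correlation matrix as an unknown nuisance parameter. We prove that the procedure controls the familywise error rate at every level $\alpha\le0.05$, for any number of hypotheses, whenever the correlations among the true nulls are nonnegative up to changes of sign. For a completely unrestricted correlation matrix we show that the error rate at these levels is at most $\alpha+3\alpha^2/2$. It is at most $\alpha$ if the level is below an absolute constant or the number of true nulls is above one. The proofs condition on the sufficient statistic of Andrews and Mikusheva (2016).

Key words: multiple testing, step-up procedure, Simes inequality, conditional inference

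## 1 Introduction

Experiments commonly report two-sided tests for several outcomes, treatments or subgroups. The test statistics are approximately jointly normal, and their correlations are often unknown. The procedure of Holm (1979) controls the familywise error rate (FWER), the probability of at least one false rejection, whatever these correlations are. The procedure of Hochberg (1988) uses the same critical values and rejects everything Holm's procedure rejects, and sometimes more. Its validity, however, has been established only for special correlation structures.

The usual justification for Hochberg's procedure is the inequality of Simes (1986). For two-sided normal tests this inequality is a long-standing conjecture. The standard positive-dependence conditions can fail even if every correlation is nonnegative, because taking absolute values destroys monotonicity. Guidance for clinical trials accordingly cautions that Hochberg's procedure is not guaranteed to control the FWER for general positively correlated endpoints (Food and Drug Administration (2022)). Simulation cannot close this gap. Dobriban (2026) recently disproved the analogous conjecture for the false discovery rate, which had two decades of numerical support.

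We settle the question for nonnegative correlations at all levels up to 5%. The result holds for any number of hypotheses and places no restriction on the statistics of the false nulls.

Our approach borrows a decomposition which Andrews and Mikusheva (2016) used for weakly identified moment condition models. They split a Gaussian process into its value at the hypothesized parameter and an independent residual process, and hold the residual fixed. We do this at each true null in turn. Given the residual, the whole vector of statistics moves along a line, and we can compare the probabilities of events at different thresholds without knowing the correlations. These comparisons show that Hochberg's procedure leaves part of its level unused, and that the unused part covers the rejections in which the statistics have conflicting signs.

We also treat unrestricted correlation matrices. There the FWER of the nominal 5% procedure never exceeds 5.375%, while the general bounds previously available exceed 10%. Control is exact at all sufficiently small levels, uniformly in the number of hypotheses, and at all levels up to 5% if there are sufficiently many true nulls. We do not prove exact control in the remaining cases, nor do we prove the Simes conjecture.

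Section 2 describes the testing problem. Section 3 develops the conditioning argument and discusses earlier work. Section 4 treats nonnegative correlations, Section 5 treats unrestricted correlations, and Section 6 concludes. All proofs are in the Appendix.

Throughout, $\phi$ and $\bar\Phi$ are the standard normal density and survival function, $\mathbb I\{\cdot\}$ is an indicator, and $E[Y;A]$ stands for $E[Y\,\mathbb I\{A\}]$.

## 2 Multiple testing with an unknown correlation matrix

We observe jointly normal statistics $X_1,\dots,X_M$ with unit variances and test the hypotheses $EX_i=0$ using $p_i=2\bar\Phi(|X_i|)$. Hochberg's procedure at level $\alpha$ finds the smallest $\hat r\in\{1,\dots,M\}$ such that at most $\hat r-1$ of the p-values exceed $\alpha/\hat r$. It rejects the hypotheses with $p_i\le\alpha/\hat r$, and rejects nothing if there is no such $\hat r$.

Let $m\ge1$ be the number of true nulls, and collect their statistics in $Z\sim N(0,\Sigma)$. The correlation matrix $\Sigma=(\rho_{ij})$ may be singular. Put $a=\alpha/2$. For $r=1,\dots,m$ define $t_r$ by $\bar\Phi(t_r)=a/r$, and let

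$$
k_r=m-r+1,\qquad N_r^{\pm}=\#\{i:\pm Z_i\ge t_r\},\qquad N_r=N_r^++N_r^-,
$$

$$
E_r=\{N_r\ge k_r\},\qquad H=E_1\cup\dots\cup E_m .
$$

**Lemma 1.** *The FWER of Hochberg's procedure is at most $P(H)$.*

Two of the events in $H$ play a special role. The Bonferroni event $E_m$ has probability close to $\alpha$ when the statistics are independent. The event $E_1$, that all null p-values are at most $\alpha$, has probability exactly $\alpha$ when the statistics coincide. An argument for $P(H)\le\alpha$ must therefore be accurate at both extremes.

### 2.1 The matrix $\Sigma$ in examples

**Example 1. (Subgroups)** Let $Z_1$ and $Z_2$ be independent statistics for two subgroups, and let $Z_3=(Z_1+Z_2)/\sqrt2$ be the pooled statistic. All correlations are nonnegative. Yet for $0<z<2c$,

$$
P\{|Z_2|\ge c,\ |Z_3|\ge c/\sqrt2\ \mid\ |Z_1|=z\}=\bar\Phi(c)+\bar\Phi(c+z),
$$

which decreases in $z$. The two-sided p-values thus violate the positive regression dependence condition of Benjamini and Yekutieli (2001). $\Box$

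**Example 2. (Pairwise comparisons)** The three standardized differences among three independent normal means with equal variances have correlations whose product is $-1/8$. No change of signs makes all three correlations nonnegative. $\Box$

Section 4 covers Example 1, and Section 5 covers Example 2.

## 3 Conditional approach

### 3.1 Conditioning on the residual vector

Fix an index $j$ and write

$$
Z_i=h_i+\rho_{ij}Z_j,\qquad i=1,\dots,m. \tag{1}
$$

The residual vector $h$ is independent of $Z_j$. It is the conditioning statistic of Andrews and Mikusheva (2016), with the index $j$ in place of the hypothesized parameter value. In their problem the covariance is estimated and $h$ is used to compute critical values. Here $h$ appears only in the proofs, so $\Sigma$ need not be known.

Call a set of the form $\{x:|x_i|<c_i\text{ for all }i\}$, with $0<c_i\le\infty$, a *box*.

**Lemma 2.**

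*(i) For any $\Sigma$ and any box $K$, the probability $P\{Z\in K\mid Z_j=z\}$ is even in $z$ and nonincreasing in $|z|$.*

*(ii) Suppose all $\rho_{ij}\ge0$. With $h$ held fixed, each $Z_i$ is nondecreasing in $Z_j$, and each $Z_i-Z_j$ is nonincreasing in $Z_j$.*

We combine Lemma 2 with the usual consequence of stochastic dominance. If $q$ is bounded and nonincreasing, and $f,g\ge0$ have the same finite integral, then

$$
\int_x^\infty f\ge\int_x^\infty g\ \text{ for all }x\qquad\Longrightarrow\qquad\int qf\le\int qg. \tag{2}
$$

### 3.2 The unused part of the level

Define

$$
S=\alpha-P(E_m),\qquad G=\{N_m^+\ge1\}\cup\{N_1^+=m\},\qquad\Delta=a-P(G).
$$

The quantity $S$ is the part of the level left unused by the Bonferroni test. The quantity $\Delta$ is the part of the one-sided level left unused by the two extreme events together. We bound both from below using

$$
\psi_r(n)=(1-r/m)^n-1+nr/m,\qquad n=0,1,2,\dots,
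$$

which is nonnegative, nondecreasing and convex in the integer $n$.

**Lemma 3.**

*(i) For any $\Sigma$, $\ S\ge E[\psi_1(N_1)]$.*

*(ii) If all $\rho_{ij}\ge0$, then $\Delta\ge E[\psi_r(N_r^+);N_1^+<m]$ for $1\le r<m$.*

By part (ii), level is left unused whenever several statistics are large but not all of them are.

### 3.3 Relation to the literature

The conditional approach of Andrews and Mikusheva (2016) generalizes that of Moreira (2003). Fithian and Lei (2022) condition on the same residual to calibrate false discovery rate procedures when $\Sigma$ is known.

Both parts of Lemma 2 are known. Part (i) is a case of the inequality of Anderson (1955), and underlies the inequality of Šidák (1967). Wei (2026) applies it to general symmetric convex sets. The first half of part (ii) is the reason nonnegatively correlated one-sided tests are positively regression dependent (Benjamini and Yekutieli (2001)), and the leave-one-out weights in Lemma 4 below adapt the argument of that paper. The second half appears in the anti-concentration argument of Chernozhukov, Chetverikov and Kato (2015). Yekutieli (2008) proposed splitting a two-sided problem into positively dependent one-sided parts.

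**Results on the Simes inequality.** The Simes critical values $k\alpha/m$ are at least Hochberg's, so any bound on the size of the Simes test also bounds $P(H)$. For two-sided normal tests the Simes inequality holds when $m=2$ (Samuel-Cahn (1996)). It also holds when the vector $(|Z_i|)$ is multivariate totally positive of order two (Sarkar (1998)). That condition requires $\Sigma^{-1}$ to have nonpositive off-diagonal entries after changes of sign (Karlin and Rinott (1981)), and is much stronger than our Assumption 1 below.

The closest results are two recent ones. Zhang (2026) proves the inequality for every $\Sigma$ at levels below an unspecified cutoff that depends on $m$. He also gives a computer-assisted proof for $m=3$ in a small neighborhood of $\alpha=0.05$, and treats large $m$ under sparsity or block restrictions. Wei (2026) bounds the size of the Simes test by $e\alpha$ for every $m$ and $\Sigma$, and proves the inequality near independence for each fixed $m$. Our results concern only Hochberg's critical values, and for these they go beyond both papers.

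**Other dependence structures.** Under arbitrary dependence, Romano and Shaikh (2006) obtain FWER control after dividing Hochberg's critical values by a constant slightly above two. For one-sided normal tests the unadjusted procedure can fail under negative correlation (Hochberg and Rom (1995)). For the false discovery rate, Lei (2026) shows that no constant-factor correction of the Benjamini–Hochberg procedure works for all Gaussian correlation matrices.

## 4 Validity under nonnegative correlation

**Assumption 1.** *There are signs $s_1,\dots,s_m\in\{-1,1\}$ such that $s_is_j\rho_{ij}\ge0$ for all $i$ and $j$.*

**Discussion of Assumption 1.** The assumption concerns only the true nulls, and neither the signs nor the correlations need be known. It holds for nonnegatively correlated outcomes, for comparisons with a common control, and for means over overlapping subsets of an independent sample. It always holds when $m\le2$.

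**Theorem 1.** *Let Assumption 1 hold and let $0<\alpha\le0.05$. Then $P(H)\le\alpha$, so Hochberg's procedure controls the FWER at level $\alpha$.*

Changes of sign do not affect $H$. In the rest of this section we therefore take all $\rho_{ij}\ge0$, together with $m\ge3$ and $\alpha\le0.05$.

### 4.1 One-sided rejections

Let $n_r=\lceil k_r/2\rceil$ if $r\ge6$ and $k_r\ge3$, and let $n_r=k_r$ otherwise. Define

$$
H^{\pm}=\bigcup_{r=1}^m\{N_r^{\pm}\ge n_r\}.
$$

These one-sided events require only half as many exceedances as Hochberg's procedure at most thresholds. Even so, each uses at most half of $\Delta$.

**Lemma 4.** $P(H^+)=P(H^-)\le a-\Delta/2$.

### 4.2 Rejections with conflicting signs

Let $D_r=E_r\cap\{N_r^+\ge1,\ N_r^-\ge1,\ N_m=0\}$. By the choice of $n_r$,

$$
H\subset H^+\cup H^-\cup D_{m-1}\cup\bigcup_{r\le\min\{5,\,m-2\}}D_r . \tag{3}
$$

On $D_r$ some statistic lies in the lower tail. Moving it toward the center along the line (1) lowers none of the other statistics, and leads to a much more probable outcome of the kind counted in Lemma 3(ii). This gives the next bound.

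**Lemma 5.** *For $1\le r\le m-2$,*

$$
P(D_r)\le\frac{a}{1-2a}\left(\frac{32}{3r^2}+\frac{16}{3r}\right)\Delta .
$$

The event $D_{m-1}$ requires only one statistic in each tail, so it needs a separate argument. We offset it against the outcomes which belong to both $H^+$ and $H^-$.

**Lemma 6.** $\displaystyle P(D_{m-1})-P(H^+\cap H^-)\le\frac{9\Delta}{4(m-1)^2}$.

## 5 Unrestricted correlation

Without Assumption 1 we can rely only on the monotonicity of box probabilities. This is enough to control every step of the procedure except the comparison of the largest p-value with $\alpha$.

**Lemma 7.** *There are constants $w_m\le0.997$, with $w_m\to1/2$ as $m\to\infty$, such that for every $m\ge3$, every $\Sigma$ and every $\alpha\in(0,1)$,*

$$
P(E_2\cup\dots\cup E_m)\le\alpha-(1-w_m)S .
$$

When Assumption 1 fails, the remaining event $E_1$ is rare. It forces some pair of statistics to be large in directions that their correlation does not favor.

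**Theorem 2.** *Let $0<\alpha\le0.05$ and let $\Sigma$ be any correlation matrix.*

*(i) The FWER of Hochberg's procedure is at most $\alpha+3\alpha^2/2$.*

*(ii) There are absolute constants $\alpha_0>0$ and $m_0<\infty$ such that the FWER is at most $\alpha$ whenever $\alpha\le\alpha_0$ or $m\ge m_0$.*

By part (i), running Hochberg's procedure at nominal level 4.6% controls the FWER at 5% for every correlation matrix. We do not give numerical values for $\alpha_0$ and $m_0$.

The boundary of $H$ has probability zero. For a fixed number of hypotheses, both theorems therefore also bound the limiting FWER of statistics that are only asymptotically normal.

## 6 Conclusions

Hochberg's procedure controls the familywise error rate of two-sided normal tests at levels up to 5% under every nonnegative correlation matrix. Under every correlation matrix its error rate at these levels exceeds $\alpha$ by at most $3\alpha^2/2$. Any actual excess would require a matrix that violates Assumption 1, fewer than $m_0$ true nulls, and a level above $\alpha_0$. Whether such an excess occurs remains open, as do the case $\alpha>0.05$ and the Simes inequality itself.

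## 7 References

Anderson, T.W. (1955): "The Integral of a Symmetric Unimodal Function over a Symmetric Convex Set and Some Probability Inequalities," *Proceedings of the American Mathematical Society*, 6, 170-176.

Andrews, I. and A. Mikusheva (2016): "Conditional Inference with a Functional Nuisance Parameter," *Econometrica*, 84, 1571-1612.

Benjamini, Y. and D. Yekutieli (2001): "The Control of the False Discovery Rate in Multiple Testing under Dependency," *Annals of Statistics*, 29, 1165-1188.

Chernozhukov, V., D. Chetverikov, and K. Kato (2015): "Comparison and Anti-Concentration Bounds for Maxima of Gaussian Random Vectors," *Probability Theory and Related Fields*, 162, 47-70.

Dobriban, E. (2026): "The Benjamini–Hochberg Procedure Can Fail to Control the FDR for Correlated Two-Sided Gaussian Tests," arXiv:2607.12208.

Fithian, W. and L. Lei (2022): "Conditional Calibration for False Discovery Rate Control under Dependence," *Annals of Statistics*, 50, 3091-3118.

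Food and Drug Administration (2022): *Multiple Endpoints in Clinical Trials: Guidance for Industry*.

Hochberg, Y. (1988): "A Sharper Bonferroni Procedure for Multiple Tests of Significance," *Biometrika*, 75, 800-802.

Hochberg, Y. and D. Rom (1995): "Extensions of Multiple Testing Procedures Based on Simes' Test," *Journal of Statistical Planning and Inference*, 48, 141-152.

Holm, S. (1979): "A Simple Sequentially Rejective Multiple Test Procedure," *Scandinavian Journal of Statistics*, 6, 65-70.

Karlin, S. and Y. Rinott (1981): "Total Positivity Properties of Absolute Value Multinormal Variables with Applications to Confidence Interval Estimates and Related Probabilistic Inequalities," *Annals of Statistics*, 9, 1035-1049.

Lei, L. (2026): "How Much Can Gaussian Dependence Inflate the Benjamini-Hochberg Procedure's FDR?" arXiv:2607.14812.

Moreira, M. (2003): "A Conditional Likelihood Ratio Test for Structural Models," *Econometrica*, 71, 1027-1048.

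Prékopa, A. (1973): "On Logarithmic Concave Measures and Functions," *Acta Scientiarum Mathematicarum*, 34, 335-343.

Romano, J.P. and A.M. Shaikh (2006): "Stepup Procedures for Control of Generalizations of the Familywise Error Rate," *Annals of Statistics*, 34, 1850-1873.

Samuel-Cahn, E. (1996): "Is the Simes Improved Bonferroni Procedure Conservative?" *Biometrika*, 83, 928-933.

Sarkar, S.K. (1998): "Some Probability Inequalities for Ordered MTP$_2$ Random Variables: A Proof of the Simes Conjecture," *Annals of Statistics*, 26, 494-504.

Šidák, Z. (1967): "Rectangular Confidence Regions for the Means of Multivariate Normal Distributions," *Journal of the American Statistical Association*, 62, 626-633.

Simes, R.J. (1986): "An Improved Bonferroni Procedure for Multiple Tests of Significance," *Biometrika*, 73, 751-754.

Wei, Z. (2026): "Uniform FDR Consistency of the Benjamini–Hochberg Procedure under Gaussian Dependence," arXiv:2611.40273.

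Yekutieli, D. (2008): "False Discovery Rate Control for Non-Positively Regression Dependent Test Statistics," *Journal of Statistical Planning and Inference*, 138, 405-415.

Zhang, X. (2026): "Exact Simes Inequalities for Two-Sided Gaussian Tests," arXiv:2611.02513.

## 8 Appendix

We first record a bound on $\psi_r$. Let $\theta=r/m<1$ and $B\sim\text{Binomial}(n,\theta)$, so that $\psi_r(n)=E(B-1)_+$. By the Cauchy–Schwarz inequality, $(E[B(B-1)])^2\le\psi_r(n)\,E[B^2(B-1)]$. Evaluating the moments gives

$$
\psi_r(n)\ge\frac{n(n-1)\theta^2}{2+(n-2)\theta}. \tag{4}
$$

**Proof of Lemma 1.** Suppose a true null is rejected. If $\hat r\le m$, at most $\hat r-1$ null p-values exceed $\alpha/\hat r$, so $E_{\hat r}$ occurs. If $\hat r>m$, some null p-value is below $\alpha/m$, so $E_m$ occurs. $\Box$

**Proof of Lemma 2.** Let $v$ be the $j$th column of $\Sigma$. The probability in (i) equals $P\{h\in K-zv\}$. It is even in $z$ by symmetry. It is log-concave in $z$ because $K$ is convex and Gaussian measures are log-concave (Prékopa (1973)). An even log-concave function is nonincreasing in $|z|$. Part (ii) follows from (1) and $0\le\rho_{ij}\le1$. $\Box$

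**Proof of Lemma 3.** We begin with (ii). Let $\theta=r/m$ and write

$$
1-P(G)=E\Big[\mathbb I\{N_1^+<m\}\prod_{j}\big(1-\mathbb I\{Z_j\ge t_m\}\big)\Big].
$$

For $j=1,\dots,m$ in turn, replace $\mathbb I\{Z_j\ge t_m\}$ by $\theta\,\mathbb I\{Z_j\ge t_r\}$, which has the same mean. At step $j$ the product $Y$ of all the other factors is a nonincreasing function of $Z$. By Lemma 2(ii), $E[Y\mid Z_j=z]$ is nonincreasing, so

$$
E[Y;Z_j\ge t_m]\le\theta E[Y;Z_j\ge t_r].
$$

No replacement increases the expectation, and hence $1-P(G)\ge E[(1-\theta)^{N_r^+};N_1^+<m]$. Since $a=\theta EN_r^+$,

$$
\Delta\ge E[\psi_r(N_r^+);N_1^+<m]+E[\theta N_r^+-1;N_1^+=m].
$$

Lemma 2(ii) also gives $P\{N_1^+=m,\ Z_j\ge t_r\}\ge P\{N_1^+=m\}/r$ for each $j$. Summing over $j$ shows that the last expectation is nonnegative.

For (i), start from $1-P(E_m)=E\prod_j(1-\mathbb I\{|Z_j|\ge t_m\})$ and replace each indicator in turn by $\mathbb I\{|Z_j|\ge t_1\}/m$. The product of the other factors is always a mixture of indicators of boxes, so Lemma 2(i) applies in the same way. We obtain $1-P(E_m)\ge E(1-1/m)^{N_1}$, and the claim follows from $\alpha=EN_1/m$. $\Box$

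**Proof of Lemma 4.** The two probabilities are equal by symmetry. Let $u_j=\bar\Phi(Z_j)/a$, which has density $a$ on $[0,1/a]$. Let $\lambda_r=1$ for $r\le5$ and $\lambda_r=2/3$ for $r\ge6$, and define

$$
f_r(u)=\Big(1-\lambda_r\frac{k_r-1}{k_r}\Big)\mathbb I\Big\{0\le u\le\frac1m\Big\}+\frac{\lambda_r r}{k_r}\,\mathbb I\Big\{\frac1m<u\le\frac1r\Big\}.
$$

Each $f_r$ has integral $1/m$. Its tail integral $\int_x^\infty f_r$ equals $\lambda_r(1-rx)_+/(m+1-r)$ for $x\ge1/m$, and $1/m-xf_r(0)$ for $0\le x<1/m$. Both expressions are nonincreasing in $r$.

Let $r_j$ be the smallest $r$ such that at least $n_r-1$ indices $i\ne j$ have $Z_i\ge t_r$. It exists because $n_m=1$. By Lemma 2(ii), $P\{r_j\le r\mid u_j=u\}$ is nonincreasing in $u$. Since

$$
f_{r_j}=f_m+\sum_{r=1}^{m-1}\mathbb I\{r_j\le r\}(f_r-f_{r+1}),
$$

statement (2) gives $Ef_{r_j}(u_j)\le a/m$. Thus $W=\sum_jf_{r_j}(u_j)$ satisfies $EW\le a$.

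On $H^+$, let $r^*$ be the smallest $r$ with $N_r^+\ge n_r$. Every $j$ with $u_j\le1/r^*$ has $r_j=r^*$, since $r_j<r^*$ would contradict the minimality of $r^*$. There are at least $n_{r^*}$ such indices. Now observe the following.

- On $[0,1/m]$ we have $n_rf_r\ge1$. For $r\le5$ this is an equality, and for $r\ge6$ it reads $n_r(k_r+2)\ge3k_r$.
- On $(1/m,1/r]$ we have $n_rf_r=r$ for $r\le5$, and $n_rf_r\ge r/3\ge2$ for $r\ge6$.

Hence $W\ge1$ on $H^+$. On $H^+\setminus G$ we have $r^*\ge2$ and all $u_j>1/m$, so $W\ge2$ there. As $G\subset H^+$, it follows that $2P(H^+)-P(G)\le a$, which is the claim. $\Box$

**Proof of Lemma 5.** Write $k=k_r\ge3$ and $\theta=r/m$. Say that $i$ is *above* $l$ if $Z_i>Z_l$, or if $Z_i=Z_l$ and $i>l$. Define

$$
Y_l=\psi_r(N_r^+)\,\mathbb I\big\{\text{at most }r-1\text{ indices }i\text{ above }l\text{ have }Z_i<t_r\big\}.
$$

Apply decomposition (1) at the index $l$. As $Z_l$ increases, Lemma 2(ii) shows that $N_r^+$ cannot fall, and that the set of indices $i$ above $l$ with $Z_i<t_r$ cannot grow. Thus $E[Y_l\mid Z_l=z]$ is nondecreasing in $z$.

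On $D_r$ at most $r-1$ statistics lie in $(-t_r,t_r)$. The highest index $l$ with $Z_l\le-t_r$ therefore has $Y_l=\psi_r(N_r^+)$, and it also has $Z_l>-t_m$. Consequently

$$
E[\psi_r(N_r^+);D_r]\le\sum_lE[Y_l;-t_m<Z_l\le-t_r]\le\frac{a(1/r-1/m)}{1-2a}\sum_lE[Y_l;|Z_l|<t_1].
$$

For each outcome, at most $r$ indices with $Z_l<t_r$ have $Y_l\neq0$, namely the $r$ highest. Moreover, $|Z_l|<t_1$ implies $N_1^+<m$. By Lemma 3(ii) the last sum is at most $r\Delta$, so

$$
E[\psi_r(N_r^+);D_r]\le\frac{a(1-\theta)}{1-2a}\,\Delta .
$$

By symmetry the same bound holds with $N_r^-$ in place of $N_r^+$. On $D_r$, monotonicity, convexity and (4) give

$$
\psi_r(N_r^+)+\psi_r(N_r^-)\ge\psi_r(\lfloor k/2\rfloor)+\psi_r(\lceil k/2\rceil)\ge\frac{k(k-2)\theta^2}{4+(k-3)\theta}.
$$

Using $m=k+r-1$, we conclude that

$$
P(D_r)\le\frac{a\Delta}{1-2a}\left(\frac{8(k-1)^2}{k(k-2)r^2}+\frac{2(k^2-1)}{k(k-2)r}\right).
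$$

Over $k\ge3$, both terms in parentheses are largest at $k=3$. $\Box$

**Proof of Lemma 6.** For $\rho\in[0,1)$ let $\tau=\rho/(1-\rho)$ and $\gamma(\rho)=3.84/(4.84+2\tau)$, and set $\gamma(1)=0$. Since $\alpha\le0.05$, we have $t_1^2\ge3.84$ and $t_2^2\ge5$.

As a first step we show that

$$
\Delta\ge\frac{a^2}{12m^2}\sum_{i\ne l}\gamma(\rho_{il})^2. \tag{5}
$$

Take any three of the statistics. Label them so that $\rho_{12}$ is their largest correlation, and let $\rho_*$ be the smallest. Write $Z_3=c(Z_1+Z_2)+\xi$, where

$$
0\le c=\frac{\rho_{13}+\rho_{23}}{2(1+\rho_{12})}\le\frac{1+\rho_*}{4}.
$$

The centered normal vector $(Z_1-Z_2,\xi)$ is independent of $Z_1+Z_2$. Reversing its sign preserves the joint distribution, exchanges $Z_1$ and $Z_2$, and negates $\xi$.

Let $J=[t_1,\,2t_1/(1+\rho_*))$. If $Z_1,Z_2\in J$ and $\xi\le0$, then $Z_3<t_1$. Hence the probability that exactly two of the three statistics are at least $t_1$ is no smaller than

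$$
\tfrac12P\{Z_1,Z_2\in J\}\ge\tfrac12P\{Z_1\in J\}^2\ge\tfrac12a^2\gamma(\rho_*)^2 .
$$

The first inequality holds because two nonnegatively correlated standard normals are conditionally i.i.d. given a common factor. The second uses $\bar\Phi(t+y)\le\bar\Phi(t)e^{-ty}$ and $1-e^{-x}\ge x/(1+x)$, with $x=t_1^2(1-\rho_*)/(1+\rho_*)$.

Since $\gamma$ is decreasing, we may replace $\rho_*$ by any of the three correlations. Averaging over triples, and writing $n=N_1^+$, we get

$$
E\,\frac{3n(n-1)(m-n)}{m(m-1)(m-2)}\ge\frac{a^2}{2m(m-1)}\sum_{i\ne l}\gamma(\rho_{il})^2 .
$$

For $2\le n<m$ we have $(m-n)(2m+n-2)\le2m(m-2)$, so (4) gives

$$
\psi_1(n)\ge\frac{m-1}{6m}\cdot\frac{3n(n-1)(m-n)}{m(m-1)(m-2)} .
$$

Lemma 3(ii) now yields (5).

As a second step we bound the left side of the lemma. Let $s=t_{m-1}$. Because $N_m^+N_m^-\le\lfloor m^2/4\rfloor\le(m-1)^2/2$, the difference $P(D_{m-1})-P(H^+\cap H^-)$ is at most

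$$
\sum_{i\ne l}\Big(P\{Z_i,-Z_l\in[s,t_m)\}-\frac{2}{(m-1)^2}P\{Z_i,-Z_l\ge t_m\}\Big). \tag{6}
$$

Terms with $\rho_{il}=1$ vanish. For $\rho=\rho_{il}<1$, the pair $(Z_i,-Z_l)$ has density $L(x,y)\phi(x)\phi(y)$, where

$$
L(x,y)=\frac{1}{\sqrt{1-\rho^2}}\exp\Big(-\frac{\rho^2(x^2+y^2)+2\rho xy}{2(1-\rho^2)}\Big).
$$

Let $L_0=L(s,s)$. Then $L_0\le\sqrt{1+\tau}\,e^{-\tau s^2}\le e^{-9\tau/2}$. For $x,y\ge s$,

$$
L_0\ \ge\ L(x,y)\ \ge\ L_0\,e^{-\tau(x^2+y^2-2s^2)/2}\ \ge\ L_0\Big(\frac{\bar\Phi(x)\bar\Phi(y)}{\bar\Phi(s)^2}\Big)^{\tau},
$$

where the last inequality holds because $\bar\Phi/\phi$ is decreasing. The interval $[s,t_m)$ has standard normal probability $a/(m(m-1))$, while

$$
\int_{t_m}^\infty\Big(\frac{\bar\Phi(x)}{\bar\Phi(s)}\Big)^\tau\phi(x)\,dx=\frac am\cdot\frac{(1-1/m)^\tau}{1+\tau}\ge\frac am\,e^{-3\tau/2}.
$$

Each term of (6) is therefore at most $a^2m^{-2}(m-1)^{-2}\,b(\tau)$, where $b(\tau)=e^{-9\tau/2}(1-2e^{-3\tau})_+$.

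Finally, we claim that $b(\tau)\le\frac3{16}\gamma(\rho)^2$. The maximum of $b$ is $0.4\times0.3^{3/2}<0.066$, while $\frac3{16}\gamma^2>0.07$ for $\tau\le0.7$. For $\tau\ge0.7$ the ratio $e^{-9\tau/2}/\gamma^2$ is decreasing, and $e^{-3.15}<0.07$. This proves the claim, and combining it with (5) proves the lemma. $\Box$

**Proof of Theorem 1.** The case $m=1$ is immediate. For $m=2$, let $x_j=\mathbb I\{|Z_j|\ge t_2\}$ and $y_j=\mathbb I\{t_1\le|Z_j|<t_2\}$, each of which has mean $\alpha/2$. Then $P(H)=\alpha-E[x_1x_2]+E[y_1y_2]$. Lemma 2(i) gives $E[y_1(x_2+y_2)]\le E[x_1(x_2+y_2)]$. By exchangeability $E[y_1y_2]\le E[x_1x_2]$, so $P(H)\le\alpha$.

Now let $m\ge3$. We have $a/(1-2a)\le1/38$. The sum of $32/(3r^2)+16/(3r)$ over $r\le\min\{5,m-2\}$ equals $16$ when $m=3$, and is always less than $28$. By (3) and Lemmas 4–6, $P(H)\le\alpha-\Delta+\kappa\Delta$, where

$$
\kappa=\frac{16}{38}+\frac9{16}\ \text{ for }m=3,\qquad\kappa=\frac{28}{38}+\frac14\ \text{ for }m\ge4 .
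$$

In both cases $\kappa<1$, and $\Delta\ge0$ by Lemma 3(ii). Lemma 1 completes the proof. $\Box$

**Proof of Lemma 7.** We first derive an inequality for a single threshold. Fix $r\in\{2,\dots,m-1\}$ and let $d=(m-r)/r$. Call an index $i$ *extreme* if $|Z_i|\ge t_m$, and *moderate* if $t_r\le|Z_i|<t_m$. These events have probabilities $\alpha/m$ and $d\alpha/m$.

Draw a uniformly random ordering of the indices and a positive integer $s$, independently of each other and of $Z$. We choose $s$ as follows.

- If $2r\ge m$, take $s=m$.
- If $2r<m$ and $r\ge3$, take $s=\lfloor mr/(2(m-r))\rfloor$.
- If $2r<m$ and $r=2$, take $s=2$ with probability $2/(m-2)$, and $s=1$ otherwise.

In every case $\min\{Es/m,\,1/2\}\le1/(2d)$.

Call an index *marked* if it is extreme, or if it is moderate and among the first $s$ in the ordering. Let $F_j$ be the event that some marked index precedes $j$. Given the ordering and $s$, the complement of $F_j$ is a box. Lemma 2(i) thus gives $P\{F_j,\ j\text{ moderate}\}\le d\,P\{F_j,\ j\text{ extreme}\}$, and so

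$$
W=\sum_j\mathbb I\{j\text{ extreme},\ F_j^c\}+\frac1d\sum_j\mathbb I\{j\text{ moderate},\ F_j\}
$$

satisfies $EW\le\alpha$.

Condition on $Z$, and let $n$ be the number of moderate indices. Suppose first that some index is extreme. The first sum then equals one unless the earliest marked index is moderate. For a given moderate index to be the earliest marked one, it must be among the first $s$ and must precede a given extreme index. The first sum therefore has conditional mean at least $1-n/(2d)$. Each moderate index follows that extreme index with probability $1/2$, so the second term has conditional mean at least $n/(2d)$. Hence $E[W\mid Z]\ge1$ on $E_m$.

If no index is extreme, then $E[W\mid Z]=V_r(N_r)$, where

$$
V_r(n)=(n-1)\pi_r(n)/d
$$

and $\pi_r(n)$ is the probability that a fixed set of $n$ indices meets the first $s$ positions. Combining the two cases,

$$
E[V_r(N_r);E_m^c]\le S. \tag{7}
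$$

Next we combine the thresholds. The function $\pi_r$ is nondecreasing and concave with $\pi_r(0)=0$. Put $\eta_r=1-\pi_r(k_r)$, so that $V_r(k_r)=r(1-\eta_r)$. On $E_q$, with $2\le q\le m-1$, we have $N_r\ge k_q$ for all $r\le q$. Therefore

$$
\frac{V_r(N_r)}{r(1-\eta_r)}\ge\frac{k_q(k_q-1)}{k_r(k_r-1)},\qquad2\le r\le q.
$$

Let $c_2=1$ and $c_r=2/(k_r+1)$ for $r\ge3$. The sum $\sum_{r=2}^qc_r/(k_r(k_r-1))$ telescopes to $1/(k_q(k_q-1))$. It follows that $\sum_rc_rV_r(N_r)/(r(1-\eta_r))\ge1$ on $E_2\cup\dots\cup E_{m-1}$. By (7), the inequality of the lemma holds with

$$
w_m=\frac1{2(1-\eta_2)}+\sum_{r=3}^{m-1}\frac{2}{r(m+2-r)(1-\eta_r)} .
$$

It remains to bound $w_m$. If all the $\eta_r$ were zero, the sum over $r\ge3$ would equal

$$
\sigma_m=\frac4{m+2}\sum_{r=3}^{m-1}\frac1r .
$$

We have $\sigma_{m+1}\le\sigma_m$ exactly when $1+2/m\le\sum_{r=3}^{m-1}1/r$, that is, when $m\ge10$. Thus $\sigma_m\le\sigma_{10}<0.443$ for all $m$, and $\sigma_m\le\sigma_{13}<0.428$ for $m\ge13$.

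If $2r\ge m$ then $\eta_r=0$. Otherwise

$$
\eta_2=\frac{m-4}{m(m-2)}\le\frac3{35},\qquad\eta_r=\prod_{i=0}^{s-1}\frac{r-1-i}{m-i}\le\Big(\frac rm\Big)^s\quad(r\ge3).
$$

Let $m\le12$. Among $r\ge3$, only $r=3,4,5$ can have $\eta_r>0$. In that case $m\ge2r+1$, $s=r-1$ and $\eta_r=1/\binom m{r-1}$. These three terms add at most $\frac1{9\cdot20}+\frac1{14\cdot83}+\frac1{20\cdot329}<0.007$ to $\sigma_m$. Hence

$$
w_m\le35/64+0.443+0.007<0.997.
$$

Let $m\ge13$. Then $\eta_2\le9/143$, so the first term of $w_m$ is less than $0.534$. Since $\eta_3\le2/m$, the term $r=3$ adds at most $4/(3(m-1)(m-2))<0.011$ to $\sigma_m$. For $r\ge4$ with $2r<m$ we have $\eta_r\le1/26$:

- If $r=4$, then $s\ge2$ and $\eta_r\le6/156$.
- If $r\in\{5,6\}$, then $s\ge2$. Either $m\ge6r$ and $\eta_r\le1/36$, or $s\ge3$ and $\eta_r\le60/1716$.
- If $r\ge7$, then $s\ge3$. Either $m\ge3r$ and $\eta_r\le1/27$, or $s\ge5$ and $\eta_r\le1/32$.

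Hence $w_m\le0.534+0.011+0.428\times26/25<0.997$. The same estimates show that $w_m\to1/2$, since $\eta_2\to0$ and $\sigma_m\to0$. $\Box$

**Proof of Theorem 2.** By Theorem 1 we may suppose that Assumption 1 fails, so that $m\ge3$. Then some three distinct indices, which we label $1,2,3$, satisfy $\rho_{12}\rho_{13}\rho_{23}\le0$. Otherwise all correlations would be nonzero, and $s_i=\operatorname{sign}\rho_{1i}$ would satisfy Assumption 1.

Choose signs $e_{12},e_{13},e_{23}$ with product $-1$ such that $e_{ij}\rho_{ij}\ge0$. On $E_1$ the three numbers $e_{ij}Z_iZ_j$ have a negative product, so at least one is negative. Lemma 2(ii), applied to the pair $(Z_i,e_{ij}Z_j)$, gives $P\{Z_i\ge t_1,\ e_{ij}Z_j\le-t_1\}\le a^2$. Summing over the three pairs and the two signs of $Z_i$,

$$
P(E_1)\le6a^2=3\alpha^2/2. \tag{8}
$$

Since $S\ge0$, part (i) follows from (8) and Lemmas 1 and 7.

For part (ii) it suffices to show that $P(E_1)\le(1-w_m)S$. Let $\bar P$ be the average of $P\{|Z_i|\ge t_1,|Z_j|\ge t_1\}$ over pairs $i\ne j$. Each of these probabilities is at least $\alpha^2$ by Lemma 2(i). Lemma 3(i) and (4) give

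$$
S\ge\frac{E[N_1(N_1-1)]}{m(3m-2)}\ge\frac27\bar P\ge\frac27\alpha^2. \tag{9}
$$

We first treat small levels. Suppose some three statistics have all their correlations below $1/5$ in absolute value. On $E_1$ one of their eight signed sums is at least $3t_1$, and each such sum has variance at most $4.2$. Thus $P(E_1)\le8\bar\Phi(3t_1/\sqrt{4.2})$, which is $o(\alpha^2)$ as $\alpha\to0$ because $9/4.2>2$.

Suppose instead that every triple contains a pair with $|\rho_{ij}|\ge1/5$. Then at least a third of all pairs have this property. Conditioning on one member of each such pair gives $\bar P\ge\frac13\alpha\,\bar\Phi(t_1\sqrt{2/3})$, and the ratio of this bound to $\alpha^2$ diverges as $\alpha\to0$.

None of these bounds depends on $m$ or $\Sigma$. By (8) and (9), there is an absolute constant $\alpha_0\in(0,0.05]$ such that $P(E_1)\le0.003S\le(1-w_m)S$ in both cases whenever $\alpha\le\alpha_0$.

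Finally, let $\alpha\in[\alpha_0,0.05]$, and take $m$ large enough that $w_m\le3/4$. Three independent statistics all exceed $t_1$ in absolute value with probability $\alpha^3\le\alpha^2/20$. By continuity and compactness there is an absolute constant $\delta>0$ such that this probability is at most $\alpha^2/14$ whenever the three correlations are below $\delta$ in absolute value. If $Z$ contains such a triple, then $P(E_1)\le S/4$ by (9).

Otherwise, a maximal set $I$ of indices with pairwise $|\rho_{ij}|<\delta$ has at most two elements. By maximality, every index $j$ has $|\rho_{ij}|\ge\delta$ for some $i\in I$. For that $i$, decomposition (1) gives

$$
P\{|Z_i|<\delta t_m/2\ \mid\ |Z_j|\ge t_m\}\le\bar\Phi(\delta t_m/2).
$$

Splitting $E_m$ according to whether $\max_{i\in I}|Z_i|\ge\delta t_m/2$, we obtain $P(E_m)\le(4+\alpha)\bar\Phi(\delta t_m/2)$. This tends to zero as $m\to\infty$, uniformly in $\Sigma$ and in $\alpha\in[\alpha_0,0.05]$. For $m$ above an absolute constant $m_0$ we therefore have $S\ge\alpha/2$, and (8) gives $P(E_1)\le\alpha/8\le(1-w_m)S$. $\Box$
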